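# Crystal channeling of LHC forward protons at the Liouville limit with preserved angles

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that a bent crystal need not sacrifice efficiency to preserve particle angles. Its two ends are made of thin layers with a graded filling factor, and the atomic planes there turn in proportion to the square root of this factor. The entrance angle, sign included, is then stored in the action of the channeling oscillations and restored at the exit. In the continuum model we prove that, as the ends are made longer, the angular error tends to zero while the efficiency tends to the maximum allowed by Liouville's theorem. A crystal with a plain exit face and mixed oscillation phases cannot do both. For 7 TeV protons with a local divergence of 0.25 μrad, analytic estimates including scattering give an efficiency of about 98% and an accuracy of about 0.16 μrad in both planes.

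## 1. Introduction

Positive particles can be confined between the atomic planes of a crystal [1] and deflected by bending it [2]. This works up to the energy of the LHC [3].

Biryukov [4] proposed a bent crystal for delivering forward protons from an LHC interaction point (IP) to a detector. In his simulations, a focusing crystal matched to the accelerator optics traps 90% of the protons. It preserves their angle to 0.1 μrad in the plane orthogonal to channeling, but oscillations smear the angle in the channeling plane. He reached 0.2 μrad in both planes by bending the crystal almost to the critical curvature. This shrinks the potential well, and no efficiency was quoted for that option.

The highest predicted efficiency for a single crystal comes from Tikhomirov's narrow cut behind the entry face [5,6], now pursued in the GALORE project [7]. For 7 TeV protons and a bending radius of 100 m it gives 99% at divergences up to 0.3 μrad, but does not restore the entrance angle. Memory of that angle has been observed in straight half-wavelength crystals [8] and, partially, in a bent crystal about ten oscillations long [9]. Both effects rely on the oscillation phase, which is lost over many oscillations.

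We store the angle in the oscillation *action*. The ingredients come from other fields: adiabatic rf capture [10], the theory of separatrix crossing [11,12], and its application to waves of varying amplitude and velocity [13]. Capture by a decreasing curvature is also known in solid crystals [2]. Our contribution is a crystal structure in which capture and release undo each other, with a proof of its optimal efficiency and a calculation of its error.

Sections 2–4 neglect incoherent scattering. Section 5 adds it at the level of estimates. No simulations are used.

## 2. Crystal efficiency

We keep the focusing geometry of [4], where each channel is aimed at the IP and all channels bend by the same angle. It is then enough to consider one channel. It is illuminated uniformly, with a Gaussian distribution $g(\theta)$ of local angles. The rms width $\sigma$ is the source size divided by the effective distance $L_{eff}$ from the IP. The values of [4], 11.3 μm and 20 m, give $\sigma=0.57$ μrad.

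Let $x$ be the coordinate relative to the local planes, taken modulo their spacing $d$. Let $\theta$ and $\alpha(z)$ be the angles of the proton and of the planes to a fixed direction. In the continuum model,

$$\frac{dx}{dz}=\theta-\alpha,\qquad \frac{d\theta}{dz}=-f\,\frac{dW}{dx},\qquad H=\tfrac12(\theta-\alpha)^2+fW. \tag{1}$$

Here $W$ is the planar potential divided by the proton energy $E$, and $f(z)$ is 1 in the crystal and 0 in a gap. We take $W$ smooth. In each period it has one nondegenerate minimum $0$, one nondegenerate maximum $\theta_C^2/2$, and two inflection points, as for Si(110).

In a core bent with radius $R$, the effective potential is $V=W+x/R$. Let $x_b$ be the position of the lower of the two barriers of a well. Channeled orbits fill a phase area $A(R)\,d$, where

$$A(R)=\frac2d\int_{\rm well}\sqrt{2[V(x_b)-V(x)]}\,dx,\qquad A(\infty)\equiv2c_0 .$$

$A$ decreases with curvature, because $\partial[V(x_b)-V(x)]/\partial(1/R)=x_b-x<0$.

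The flow (1) preserves area. Whatever structure precedes the core, the channeled protons therefore come from an entrance region of area $Ad$. The best such region is a strip of width $A$ around the maximum of $g$. Hence the efficiency obeys

$$\eta\le\eta_L={\rm erf}\frac{A(R)}{2\sqrt2\,\sigma}. \tag{2}$$

For numerical examples we use a parabolic Si(110) well with $d=1.92$ Å and depth 21.3 eV. At 7 TeV it has $\theta_C=2.47$ μrad, critical radius $R_c=15.8$ m, and $A=(\pi/2)\theta_C(1-R_c/R)^2$. With $R=100$ m and $\sigma=0.57$ μrad, $\eta_L=98.4\%$. A plain entry face on this core accepts at most $1-R_c/R=84\%$.

**A plain exit face forces a choice between efficiency and accuracy.** Allow any entrance structure, and assume that the oscillation phase is uniformly mixed at the exit. The mean angle to the planes vanishes on every closed orbit, so the exit and entrance angles are uncorrelated. The variance $\Delta^2$ of their difference is the sum of their variances.

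By area conservation, each of the two angles has a probability density at most $\rho=1/(\sqrt{2\pi}\,\sigma\eta)$ among transmitted protons. Its variance is then at least $1/(12\rho^2)$. For any potential,

$$\Delta^2\ge\frac{\pi}{3}\eta^2\sigma^2 . \tag{3}$$

A parabolic well gives more. Let $J$ be the area of an orbit divided by $d$. The mean square angle on that orbit is $\theta_CJ/\pi$. The density of $J$ is also at most $\rho$, so its mean is at least $1/(2\rho)$. Thus

$$\Delta^2\ge\frac{\pi}{6}\eta^2\sigma^2+\frac{\eta\,\sigma\,\theta_C}{\sqrt{2\pi}} . \tag{4}$$

At $\sigma=0.57$ μrad, an accuracy of 0.2 μrad requires $\eta<35\%$ by (3). By (4) it requires $\eta<10\%$, even for the weaker Si(100) planes with $\theta_C\approx1.8$ μrad. Neither strong bending nor an entrance cut evades these bounds.

## 3. Precise transmission in the channeling plane

We make each end of the crystal a *taper*: a stack of thin crystalline layers separated by gaps, with their atomic planes in register. The fraction of length filled with crystal is $r^2$, where $r$ is a smooth monotonic function of $s=z/\ell$ and $\ell$ is the taper length. It rises from $r_{min}$ to 1 at the entrance and falls back at the exit. The planes follow

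$$\alpha=c_1r\ \ \text{(entrance)},\qquad \alpha=\Theta+c_2r\ \ \text{(exit)},\qquad 0\le c_1\le c_0\le c_2 . \tag{5}$$

For example, with $r$ linear in $z$ a taper is a uniformly bent piece with trenches of graded width.

Between the tapers the crystal is solid. Its curvature rises smoothly to $1/R$ over a length $\ell$, stays constant in a core of any length, and returns to zero in the same way. Continuity of $\alpha$ fixes the deflection $\Theta$. We define

$$N_i=\frac{c_i+c_0}{2c_0},\qquad M=\frac{N_2}{N_1}.$$

**Main result.** *Fix $R$, the proton energy and any tolerance $\delta>0$. Take $r_{min}$ small enough, then $\ell$ large enough, then the pitch of the layers fine enough. All but a fraction $\delta$ of the protons with $0<\theta_{IN}<N_1A(R)$ are then channeled through the core and leave with*

$$|\theta_{OUT}-\Theta-M\theta_{IN}|<\delta\,\theta_C . \tag{6}$$

*This holds for every core length and needs no assumption on oscillation phases.*

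For $c_1=c_2=c_0$ we have $N_1=M=1$. With the beam centered at $A/2$, the efficiency tends to the limit (2) and every angle is simply shifted by $\Theta$. Other choices in (5) magnify the local angle by $M$, a single-channel counterpart of the "microscope" suggested in [4].

The mechanism is simple. The well occupies mean angles from $r(c-c_0)$ to $r(c+c_0)$. For $c=c_0$ its lower edge stands still, while its upper edge sweeps through the beam and collects protons in order of angle. At the exit the same edge releases them in reverse order. We now prove this.

**Layers.** In each pitch interval, make the layer thickness equal to $\int r^2dz$. The running integral of $f-r^2$ is then bounded by the pitch. Integration by parts in (1) and Gronwall's inequality show that, at fixed $\ell$, trajectories converge to those with $f=r^2$ as the pitch tends to zero. We therefore put $f=r^2$.

**Frozen orbits.** Consider either taper, drop the index on $c$ and $N$, and measure exit angles from $\Theta$. At fixed $s$, two separatrices divide phase space into a trapped region, an upper region ($\theta>\alpha$) and a lower region ($\theta<\alpha$).

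For a trapped orbit let $I$ be its area divided by $d$. For the others let $I=d^{-1}\int_0^d\theta\,dx$. At the separatrices $I$ tends to $2rc_0$ from inside, to $r(c+c_0)$ from above, and to $r(c-c_0)$ from below. Differentiating the orbit integrals gives

$$\partial_sI=\pm\frac Td\left(\partial_sH-\langle\partial_sH\rangle\right),\qquad\text{so}\qquad\langle\partial_sI\rangle=0 . \tag{7}$$

Here $T$ is the period, the brackets denote the average over it, and $\partial_s$ is taken at fixed $(x,\theta)$.

**Averaging across the separatrices.** Let $\Phi(x,\theta,s)$ be continuous and, within each region, a smooth function of $I$ and $s$. We claim that along the true trajectories

$$\Phi(s)-\Phi(0)=\int_0^s\langle\partial_s\Phi\rangle\,ds+o(1). \tag{8}$$

The mean absolute value of the remainder tends to zero as $\ell\to\infty$, uniformly in $s$, for all beams with given bounds on density and angle. The argument uses area conservation in the manner of Kasuga [14].

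Since $|dH/ds|=|\partial_sH|\le{\rm const}\,(1+\sqrt H)$, trajectories stay in a bounded domain independent of $\ell$. The period diverges only logarithmically at the separatrices, so $\Phi$ has integrable derivatives. As $\Phi$ is constant on frozen orbits, $d\Phi/ds=\partial_s\Phi$ on almost every trajectory.

Use a smooth cutoff depending only on $H$ and $s$ to write $\partial_s\Phi-\langle\partial_s\Phi\rangle=h_1+h_2$. Here $h_2$ is confined to thin bands around the separatrices and the bottom of the well. The phase density never exceeds its initial maximum. Thin enough bands therefore make the mean of $\int|h_2|ds$ arbitrarily small, independently of $\ell$.

The function $h_1$ is smooth with zero orbit average. Integrating it along frozen orbits gives a smooth bounded $\chi$ with Poisson bracket $\{\chi,H\}=h_1$. Then $d\chi/ds=\partial_s\chi+\ell h_1$, so $\int h_1ds=O(1/\ell)$. This proves (8).

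**The lower region stays empty.** Take protons that start outside it. Let $\Phi=r(c-c_0)-I$ in the lower region and $\Phi=0$ elsewhere. This function is continuous and nonnegative. By (7), $\langle\partial_s\Phi\rangle$ is either zero or $(c-c_0)\,dr/ds$, which is nonpositive in both tapers by (5). So (8) shows that the mean of $\Phi$ tends to zero.

The band $0<\Phi<\epsilon$ has area $\epsilon d$ and holds a fraction $O(\epsilon)$ of the beam. The fraction with $\Phi\ge\epsilon$ tends to zero by Markov's inequality. Since $\epsilon$ is arbitrary, the probability of being in the lower region tends to zero, uniformly in $s$.

**The stored quantity.** Define $J=I$ in the trapped region, $J=I/N$ in the upper region, and $J=2rc_0$ in the lower region. By the definition of $N$, $J$ is continuous. The average $\langle\partial_sJ\rangle$ is bounded, and vanishes outside the lower region. By (8) and the previous step, the change of $J$ through a taper tends to zero in probability.

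**The whole crystal.** For small $r_{min}$, all but a small fraction of protons with $\theta_{IN}>0$ start in the upper region. There $\theta$ varies along a frozen orbit by at most $r\theta_C$, so $|I-\theta_{IN}|\le r_{min}\theta_C$. These protons reach the solid part with $J$ arbitrarily close to $\theta_{IN}/N_1$.

Discard a thin band of angles at the upper end of the window. The remaining protons have $J$ bounded away from $A(R)$ from below, and meet no separatrix while the curvature changes. Ordinary adiabatic invariance conserves $J$ in both curvature ramps. In the core it is conserved exactly.

The density bound still holds at the exit taper, so $J$ is conserved there too. At its end $J>2r_{min}c_0$, except for a small fraction of protons. They are thus in the upper region, with $\theta_{OUT}-\Theta$ within $r_{min}\theta_C$ of $N_2J$. Each stage used only the value of $J$ and the density bound. Adding their errors proves (6).

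## 4. Precision of a finite taper

To find how long a taper must be, we use the parabolic well. In this section $x$ is measured in $d/2$, angles in $\theta_C$, and $z$ in $z_0=d/(2\theta_C)=39$ μm. Then $W=x^2/2$ for $|x|<1$, and $c_0=\pi/4$.

Take $r=1/(\gamma|z|)$ for $z\le-1/\gamma$, the iso-adiabatic law of rf capture [10]. With $\tau=\gamma^{-1}\ln r$ and $v=dx/d\tau=\theta/r-c$, equation (1) becomes exactly autonomous:

$$\frac{dv}{d\tau}=-x-\gamma(v+c). \tag{9}$$

The exit taper obeys the same equation after $(x,z)\to(-x,-z)$.

Put $w=x+\gamma c$, $\Omega^2=1-\gamma^2/4$ and $K=v^2+\gamma wv+w^2$. Equation (9) gives $dK/d\tau=-\gamma K$. Hence $\tilde J=\pi rK/(2\Omega)$ is exactly constant while the proton stays in one channel.

A proton at rest at $x=1$ would next stop at $w=-(1+\gamma c)e^{-\pi\gamma/2\Omega}$. This is the opposite plane precisely when

$$c=c_*=\frac1\gamma\tanh\frac{\pi\gamma}{4\Omega}=c_0+O(\gamma^2). \tag{10}$$

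This value is the analogue of the critical torque of a damped pendulum [15]. For $c<c_*$, a proton of positive velocity that has once turned back never leaves its channel. For $c>c_*$, a proton that crosses a plane with $v<0$ is never stopped, so in reversed time release occurs only to the upper side. Capture and release thus work as intended at finite $\gamma$, with $c_*$ in place of $c_0$ in (5).

Before capture, $q=v^2+x^2-1$ obeys $dq/dx=-2\gamma(v+c)$. Define

$$G(q)=c+\frac12\int_{-1}^1\sqrt{1-x^2+q}\;dx,\qquad G'(q)=\tfrac12\,{\rm arccot}\sqrt q .$$

Far outside, $rG$ equals the external angle $\theta$. Along the trajectory,

$$\frac{d\ln(rG)}{dx}=\gamma\left[\frac1v-2(v+c)\frac{G'}{G}\right]. \tag{11}$$

Let $q_0<q_1<\dots$ be the values of $q$ at the plane crossings, counted backward from the last one. Each step is at least $4\gamma G(0)$, so $q_n\ge\pi\gamma n$.

At constant $q$, the integral of (11) over a cell vanishes, because $\int dx/v=4G'$ and $\int(v+c)\,dx=2G$. The first correction vanishes too, because the bracket is even in $x$ while $q(x)-q(0)$ is odd to first order. At second order, the cell ending at $q_n$ contributes $O(\gamma^3q_n^{-3/2})$. The sum over $n\ge1$ is $O(\gamma^{3/2})$.

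In the cell ending at $q_0$ we have $q=O(\gamma)$. Both terms of the bracket integrate there to $\pi+O(\gamma^{1/2})$, which again leaves $O(\gamma^{3/2})$.

At the last crossing, therefore, up to relative errors $O(\gamma^{3/2})$,

$$\theta=rG(q_0)=\frac{\pi r}{2}\left(N+\frac{q_0}{2}\right),\qquad \tilde J=\frac{\pi r}{2}(1+q_0-2\gamma c).$$

Their ratio is

$$\frac{N\tilde J}{\theta}=1+\frac{c\,q_0}{c+c_0}-2\gamma c+O(\gamma^{3/2}). \tag{12}$$

At the entrance, $q_0$ ranges from zero to the loss over one cell, $4\gamma(c_1+c_0)$ to leading order. At the exit it ranges up to the loss over a full oscillation, $8\gamma c_0$. The relative error thus lies in an interval of width $4\gamma c_1$ at the entrance and $4\gamma c_2/N_2$ at the exit.

The flux through a plane is proportional to $v\,dv=dq/2$, so for mixed phases these errors are uniformly distributed to leading order. Their mean is a fixed $O(\gamma)$ correction to $M$.

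Where a taper meets the solid part, the action $\pi(v^2+w^2)/2$ differs from $\tilde J$ by a relative amount $-\gamma wv/K+O(\gamma^2)$. Its variance is $\gamma^2/8$.

We join the end curvature of each taper to that of the core by a linear ramp lasting a whole number of periods. Such a ramp adds no error, since the oscillations excited at its two ends cancel.

Treating the phases at the four places as independent, the variance of $(\theta_{OUT}-\Theta)/M-\theta_{IN}$ is, to leading order,

$$\Delta_{coh}^2=\gamma^2\,\overline{\theta_{IN}^2}\left[\frac43\left(c_1^2+\frac{c_2^2}{N_2^2}\right)+\frac14\right]. \tag{13}$$

The rms error is inversely proportional to the taper length.

## 5. Transmission in both planes at the LHC

In model (1) the orthogonal angle $y'$ is unchanged. Scattering disturbs both angles and limits the useful taper length. The numbers in this section are estimates in the parabolic model, and are not rigorous bounds.

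We take $R=100$ m and $\Theta=0.1$ mrad. With ramps of four periods, the solid part is $L=11$ mm long. The tapers have $\gamma=0.1$ and $r_{min}=0.05$, and are 7.4 mm long each. We choose $c_1=2c_0/3$ and $c_2=4c_0/3$, so $N_1=5/6$ and $M=1.4$.

Since $c_0\propto E^{-1/2}$, this choice also keeps (5) valid for off-momentum protons. An energy loss of 1.5% changes $M$ by about 0.1%.

The beam has $\sigma=0.25$ μrad. This corresponds to $L_{eff}=45$ m with the source size of [4], or to 20 m with a 5 μm source.

**Acceptance.** We count a proton as lost if it comes within $2.5u$ of a plane in the core, where $u=0.075$ Å is the thermal vibration amplitude. The remaining window of entrance angles has width

$$2c_0N_1\,(1-R_c/R-5u/d)^2=1.35\ \mu{\rm rad}.$$

It holds 99.3% of a centered beam, with $\overline{\theta_{IN}^2}=0.52$ μrad² and $\bar J=0.81$ μrad.

**Accuracy.** Scatterers of charge $Ze$ and density $n$ add a projected variance $D=4\pi nZ^2e^4\Lambda/E^2$ per unit length. We cut the Coulomb logarithm $\Lambda$ at the angle $\theta_C$.

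For electrons, Poisson's equation for the well gives $n=2.6\times10^{23}$ cm⁻³. With $\Lambda\approx9$, $D_e=1.2\times10^{-3}$ μrad²/mm. For nuclei at their mean density, $\Lambda\approx7.5$ and $D_n=0.04$ μrad²/mm.

In the solid part, a kick $\delta\theta$ changes $J$ by $\pi(\theta-\alpha)\delta\theta/\theta_C$. Referred to the entrance angle, this gives a variance $N_1^2(\pi\bar J/\theta_C)D_eL$. The variance in $y'$ is $D_eL$.

We treat a taper as amorphous until the orbit clears the nuclei, at $r=J/[2c_0(1-5u/d)^2]$. The material crossed by then is $z_0r/\gamma$, on average 0.126 mm per taper. In the channeling plane the exit contribution to the variance is divided by $M^2$.

| Contribution | Channeling plane, referred to the entrance | Orthogonal plane |
|---|---|---|
| Finite tapers, eq. (13), μrad² | 0.009 | 0 |
| Nuclei in the tapers, μrad² | 0.008 | 0.010 |
| Electrons, μrad² | 0.010 | 0.013 |
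| **Total rms, μrad** | **0.16** | **0.15** |

**Leakage.** Scattering can push a barely trapped proton into the lower region. This is why we detuned $c_1$ and $c_2$ from $c_0$.

In the units of Section 4, a pass along the lower separatrix reduces $q$ by a margin $m=4\gamma|c-c_0|=0.105$. Scattering on that pass changes $q$ by $\delta q=\sum2v\,\delta v$, with variance

$$\overline{\delta q^2}=8\,\bar v\,\frac{D_nz_0}{r\theta_C^2}.$$

Here $\bar v=0.82\sqrt{4u/d}$ is the separatrix speed averaged over the thermal distribution of nuclei. At the mean capture point, $r=0.21$, the rms of $\delta q$ is 0.056.

Successive passes differ in $q$ by $2\pi\gamma$, so the leakage probability is the mean of $\max(\delta q-m,0)/(2\pi\gamma)$. For Gaussian kicks it is 0.1% per taper at the mean angle, and about 0.25% averaged over the beam. Without the margin, at $M=1$, it would be about 4%.

Single kicks above 1 μrad and nuclear reactions remove about 0.2% more. The losses total about 1.4%, which leaves an efficiency of about 98%.

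For the same beam and potential, (4) shows that a plain exit face gives $\Delta\ge0.52$ μrad at this efficiency. It could reach 0.16 μrad only with an efficiency of about 10% or less.

**Limitations.** The tapers add scattering, so our estimate for $y'$ is above the 0.1 μrad reported in [4] for that plane alone. The 1.35 μrad window also needs a small local divergence: at $\sigma=0.57$ μrad it would hold 76% of the beam.

The pitch must be well below $d/\theta\sim100$ μm. At a pitch of 20 μm the thinnest layers are 50 nm thick, and they must stay in register to a small fraction of $d$. Aiming all channels at the IP requires a lattice strain of order $\ell/L_{eff}\sim2\times10^{-4}$. These demands go well beyond the single trench of [7]. Errors from finite pitch and from fabrication are not included above.

## 6. Conclusion

The conflict between channeling efficiency and angular accuracy comes from the abrupt faces of a crystal. With tapered ends obeying (5), we proved in the continuum model that the efficiency can approach the Liouville limit (2) while the angular error tends to zero. No entrance structure can capture more for the same core. The result holds for anharmonic wells and for any core length.

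For LHC forward protons, scattering leaves an estimated efficiency of 98% with about 0.16 μrad in both planes, after a known magnification is divided out. The earlier designs offered either 90–99% efficiency with the angle smeared in the channeling plane, or 0.2 μrad in both planes with a strongly reduced acceptance. Our estimates should next be tested by tracking in a realistic potential with discrete layers.

## References

[1] J. Lindhard, Mat. Fys. Medd. Dan. Vid. Selsk. 34, no. 14 (1965).

[2] V.M. Biryukov, Yu.A. Chesnokov, V.I. Kotov, *Crystal Channeling and Its Application at High-Energy Accelerators* (Springer, 1997).

[3] W. Scandale et al., Phys. Lett. B 758 (2016) 129.

[4] V.M. Biryukov, arXiv:0704.0031.

[5] V.V. Tikhomirov, JINST 2 (2007) P08006; arXiv:physics/0703085.

[6] A.I. Sytov, V.V. Tikhomirov, arXiv:1412.0110.

[7] "The GALORE project", Eur. Phys. J. D 76 (2022), doi:10.1140/epjd/s10053-022-00439-x.

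[8] V. Guidi et al., Phys. Rev. Lett. 108 (2012) 014801; W. Scandale et al., Phys. Lett. B 734 (2014) 1.

[9] A. Mazzolari et al., arXiv:2404.08459.

[10] C.G. Lilliequist, K.R. Symon, report MURA-491 (1959).

[11] A.I. Neishtadt, J. Appl. Math. Mech. 39 (1975) 594; J. Henrard, Celest. Mech. 27 (1982) 3.

[12] A.V. Timofeev, Sov. Phys. JETP 48 (1978) 656; J.R. Cary, D.F. Escande, J.L. Tennyson, Phys. Rev. A 34 (1986) 4256.

[13] D. Bénisti, arXiv:1706.03540.

[14] T. Kasuga, Proc. Japan Acad. 37 (1961) 366.

[15] F. Tricomi, Ann. Scuola Norm. Sup. Pisa 2 (1933) 1.
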